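\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The $(2,1)$-cable of the figure-eight knot and homology $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the $(2,1)$-cable of the figure-eight knot has infinite order in the smooth concordance group. A slice disk for any multiple would produce a sphere of square two in a blow-up of a spin rational homology $K3$ surface, and no such sphere exists.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

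In this paper, we give a short proof of the theorem of Dai, Kang, Mallick, Park, and Stoffregen \cite{dkmps} that no nonzero multiple of the $(2,1)$-cable of the figure-eight knot is smoothly slice. The sliceness question for this knot goes back to Kawauchi \cite{kawauchi}, who showed that it is rationally slice. Many concordance invariants vanish on it for that reason. Miyazaki \cite{miyazaki} proved that it is not ribbon, which made it a test case for the slice-ribbon conjecture.

The original proof computes two involutions on the Heegaard Floer homology of the branched double cover. Aceto, Castro, Miller, Park, and Stipsicz \cite{acmps} then found a brief geometric proof of nonsliceness, which does not address the concordance order. It rests on a genus bound that Bryan \cite{bryan} obtained from equivariant Seiberg--Witten theory. Other proofs of nonsliceness use Seiberg--Witten theory for families \cite{kmat} or real Fr{\o}yshov invariants \cite{kpt1}. The infinite order statement was reproved by Fukumoto and Taniguchi \cite{ft}, and extended to all cables by Kang, Park, and Taniguchi \cite{kpt2}. Both papers combine the construction of \cite{acmps} with relative $10/8$-inequalities from real Seiberg--Witten Floer $K$-theory \cite{kmit}. Hakamada \cite{hakamada} has treated the $(4n,1)$-cables by showing that certain branched covers bound no spin rational homology ball.

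The branched double cover of the $(2,1)$-cable does bound a homology ball, so an obstruction drawn from it must retain some further structure. In \cite{dkmps, ft, kpt2} this is the covering involution. We retain only the branch knot. As a result, we need no Floer homology and no gauge theory for group actions. Our only analytic input consists of three standard facts from the 1990s about the ordinary Seiberg--Witten invariants of closed $4$-manifolds.

\begin{thm}[{\cite[Theorem 1.1]{dkmps}}]\label{thm:main}
Let $K$ be the figure-eight knot. For every $n \geq 1$, the knot $\#_n K_{2,1}$ is not smoothly slice, even in a $\ZZ/2\ZZ$-homology ball. In particular, $K_{2,1}$ has infinite order in the smooth concordance group.
\end{thm}

We deduce this from the following statement, in which the ball need not carry any symmetry.

\begin{thm}\label{thm:lift}
For every $n \geq 1$, the lift of $\#_n K_{2,1}$ to its branched double cover bounds no smooth disk in any spin rational homology ball.
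\end{thm}

\section{General Overview}\label{sec:2}

All manifolds and embeddings are smooth, and all $4$-manifolds are compact, connected, and oriented. We write $X_m(L)$ for the trace of $m$-surgery on a knot $L$, so that $\partial X_m(L) = S^3_m(L)$. Throughout, $K$ is the figure-eight knot, with meridian $\mu$ and Seifert longitude $\lambda$. It is isotopic to its mirror image and to its reverse. We may therefore replace $K_{2,1}$ by its mirror image
\[
J = K_{2,-1},
\]
the curve $2\lambda - \mu$ on a torus around $K$. Let $Y$ be the branched double cover of $J$, and let $\wt J \subset Y$ be the branch knot. Since $\det J = |\Delta_K(1)| = 1$, the manifold $Y$ is an integer homology sphere.

If $\partial X$ is an integer homology sphere, then $H_2(X) \cong H_2(X, \partial X)$. A properly embedded disk in $X$ thus has a self-intersection number, which we call its \emph{square}. The square is zero exactly when the normal framing of the disk restricts to the Seifert framing of its boundary.

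We will construct two fillings of $Y$:
\begin{itemize}
\item a spin manifold $A$ with the intersection form of the $K3$ surface, in which $\wt J$ bounds a disk of square $2$ (Section~\ref{sec:3});
\item a threefold blow-up of a homology ball $C$, in which $\wt J$ bounds a disk of square $0$ (Section~\ref{sec:4}).
\end{itemize}
Given a slice disk for $\#_n \wt J$, we cap off one summand with the first filling and all the others with the second. The result will contradict the following well-known consequence of a theorem of Morgan and Szab\'o.

\begin{thm}\label{thm:sw}
Let $Z$ be a closed spin $4$-manifold with $b_1 = 0$, $b^+ = 3$, and $b^- = 19$. Then for all $k \geq 0$, the manifold $Z \# k\CPb$ contains no embedded sphere of positive square.
\end{thm}

\begin{proof}
We use the following facts.
\begin{enumerate}
\item For $Z$ as in the statement, the Seiberg--Witten invariant of any spin structure is odd \cite{ms}. Simple connectivity is not required; see \cite[Section 1]{fkm} or \cite[Theorem 1.1(3)]{baraglia}.
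\item If a closed $4$-manifold with $b^+ > 1$ has a nonzero Seiberg--Witten invariant, then so does its connected sum with $\CPb$ \cite{fs}.
\item The Seiberg--Witten invariants of a connected sum of two closed $4$-manifolds, each with $b^+ > 0$, all vanish \cite{witten}.
\end{enumerate}
See also \cite[Section 4.6]{nicolaescu} for (2) and (3). Given a sphere of square $m > 0$, blow up $m-1$ of its points. This gives a sphere of square $1$, whose tubular neighborhood is a punctured $\CP$. Hence
\[
Z \# (k+m-1)\CPb \cong Z' \# \CP \quad \text{with} \quad b^+(Z') = 2.
\]
The left side has a nonzero invariant by (1) and (2), while the right side has none by (3).
\end{proof}

\begin{rem}\label{rem:credit}
The idea of cabling a characteristic disk for $K$, so that the branched double cover is spin, comes from \cite{acmps}, which uses a disk due to Ballinger \cite{ballinger}. Section~\ref{sec:3} is a variant of that construction. The homology ball $C$ appears in \cite[Remark 2.2]{dkmps}. The plan of neutralizing all but one summand also follows \cite[Section 5]{dkmps}, where it is carried out with a local map of Floer complexes. What is new here is the use of the branch knot in place of the involution, together with Lemma~\ref{lem:W}, which makes this work for all $n$.
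\end{rem}

\section{Construction of the spin filling}\label{sec:3}

We begin by recalling a familiar manifold bounded by $-\Sigma(2,3,7)$.

\begin{lem}\label{lem:V}
The homology sphere $S^3_{-1}(K)$ bounds a $4$-manifold $V$ with $H_1(V) = 0$ whose intersection form is even, with $b^+ = 1$ and $b^- = 9$.
\end{lem}

\begin{proof}
Let $T_{2,3}$ be the right-handed trefoil. There is a classical orientation-preserving diffeomorphism $S^3_{-1}(T_{2,3}) \cong S^3_{+1}(K)$: both sides arise from the Borromean rings with framings $(+1,+1,-1)$ by blowing down two components.

A cuspidal cubic in $\CP$ is a sphere whose only singularity is a cone on $T_{2,3}$. Blow up ten of its smooth points. The proper transform in $\CP \# 10\CPb$ represents the characteristic class
\[
c = 3h - e_1 - \cdots - e_{10}, \qquad c^2 = -1,
\]
and has a regular neighborhood diffeomorphic to $X_{-1}(T_{2,3})$. Let $V$ be the closure of the complement of this neighborhood. Then $\partial V = -S^3_{+1}(K) = S^3_{-1}(K)$. Since we have cut along a homology sphere, $H_1(V) = 0$ and $H_2(V) = c^\perp$. This lattice has $b^+ = 1$ and $b^- = 9$, and it is even because $c$ is characteristic.
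\end{proof}

\begin{lem}\label{lem:A}
The manifold $Y$ bounds a spin $4$-manifold $A$ with $H_1(A) = 0$, $b^+ = 3$, and $b^- = 19$, in which $\wt J$ bounds a disk of square $2$.
\end{lem}

\begin{proof}
Let $N = \{(z,w) \in \CC^2 : |z| \leq 1,\ |w| \leq 1\}$. Identify the solid torus $\{|z| = 1\} \subset \partial N$ with a tubular neighborhood of $K$, preserving orientation, so that the $w$-circle is $\mu$ and the $z$-circle is $\lambda - \mu$. Then $\partial V = S^3_{-1}(K)$ is the union of the exterior of $K$ and the other solid torus $T = \{|w| = 1\} \subset \partial N$. Hence $V \cup_T N$ has boundary $S^3$. The disk
\[
F = \{z = 4w^2\} \subset N
\]
misses $T$. Its boundary is the curve $t \mapsto (e^{2it}, e^{it}/2)$, of slope $2(\lambda - \mu) + \mu = 2\lambda - \mu$. Thus $\partial F = J$.

The double cover of $N$ branched along $F$ is
\[
\wt N = \{(u,w) \in \CC^2 : |4w^2 - u^2| \leq 1,\ |w| \leq 1\}, \qquad (u,w) \mapsto (4w^2 - u^2, w),
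\]
with branch disk $\wt F = \{u = 0\}$. The set $\wt N$ is star-shaped, hence contractible. The solid torus $T$ has two disjoint lifts $T_\pm$, given by $u = \pm 2w\sqrt{1 - z/(4w^2)}$. Attaching a copy $V_\pm$ of $V$ to each lift gives a double cover
\[
A = V_+ \cup_{T_+} \wt N \cup_{T_-} V_-
\]
of $V \cup_T N$ branched along $F$. In particular, $\partial A = Y$ and $\partial \wt F = \wt J$.

The core of $T_\pm$ bounds the disk $\{u = \pm 2w\}$ in $\wt N$. It also bounds a Seifert surface in the homology sphere $\partial V_\pm$, which we push into a collar in $V_\pm$. Let $x_\pm \in H_2(A)$ be the class of the union of these two surfaces. By the Mayer--Vietoris sequence, $H_1(A) = 0$ and
\[
H_2(A) = H_2(V_+) \oplus H_2(V_-) \oplus \ZZ\langle x_+, x_- \rangle.
\]
The three summands are orthogonal, since classes in $H_2(V_\pm)$ can be represented away from the collars.

The complex lines $u = \pm 2w$ meet once, so $x_+ \cdot x_- = 1$. The deck transformation exchanges $x_+$ and $x_-$, so they have the same square $a$. Since $Y$ is a homology sphere, the form of $A$ is unimodular. Thus $a^2 - 1 = \pm 1$, which forces $a = 0$. The last summand is therefore a hyperbolic plane. By Lemma~\ref{lem:V}, the form of $A$ is even with $b^+ = 3$ and $b^- = 19$. As $H_1(A) = 0$, it follows that $A$ is spin.

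Finally, $\wt F$ misses $V_\pm$ and meets each of the lines $u = \pm 2w$ once, positively. Its class is therefore $x_+ + x_-$, which has square $2$.
\end{proof}

\section{Construction of the definite filling}\label{sec:4}

Inside a tubular neighborhood of $K$, the cable $J$ bounds a M\"obius band $M$ with core $K$. When we branch along $M$, we first push its interior slightly into the $4$-manifold. The next lemma is the standard four-dimensional form of the Montesinos trick.

\begin{lem}\label{lem:mobius}
The double cover of $B^4$ branched along $M$ is $X_{-1}(K \# K^r)$.
\end{lem}

\begin{proof}
We use the usual description of the double cover along a pushed-in spanning surface; see \cite{ak} and \cite[Theorem 3]{gl}. It consists of two copies of $B^4$, glued along the normal interval bundle of $M \subset S^3$ by reflection in the fibers. Its intersection form is the Gordon--Litherland form of $M$.

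The interval bundle is a solid torus with core $K$. The gluing thus amounts to joining the two balls by a $1$-handle and attaching a $2$-handle along $K \# K^r$. The framing is the value of the Gordon--Litherland form on $K$, that is, the linking number of $K$ with its two-sided pushoff normal to $M$. This pushoff is a curve of slope $2\lambda - \mu$, so the framing is $-1$.
\end{proof}

\begin{lem}\label{lem:W}
The manifold $Y$ bounds an integer homology ball $C$ such that $\wt J$ bounds a disk of square $0$ in $C \# 3\CPb$.
\end{lem}

\begin{proof}
One crossing change unknots $K$. Hence there are unknots $U$ and $\gamma$ with linking number zero such that $(\pm 1)$-surgery on $\gamma$ turns $U$ into $K$. After mirroring if necessary, the sign is $-1$. The standard disk for $U$ in $B^4$ then becomes a disk $D$ for $K$ in
\[
X = X_{-1}(\gamma) \cong B^4 \# \CPb.
\]
Because the linking number is zero, $D$ induces the Seifert framing on $K$.

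Let $W$ be the double cover of $X$ branched along $M$, so that $\partial W = Y$. Since $M$ lies in a collar of $\partial X$, Lemma~\ref{lem:mobius} gives
\[
W \cong X_{-1}(K \# K^r) \# 2\CPb.
\]
The knot $K \# K^r$ is slice, because $K$ is amphichiral. So the generator of $H_2(X_{-1}(K \# K^r))$ is represented by an embedded sphere of square $-1$. Blowing it down leaves an integer homology ball $C$, and $W \cong C \# 3\CPb$.

It remains to find the disk. Let $Q \cong B^4$ be a tubular neighborhood of $D$. It meets $\partial X$ in a tubular neighborhood $R$ of $K$, and we may assume that $J$ lies in the interior of $R$ and that $M \subset Q$. In the $3$-sphere $\partial Q$, the solid torus $R$ is unknotted. Its Seifert longitude there is still $\lambda$, since $D$ induces the Seifert framing. Viewed in $\partial Q$, the knot $J$ is thus the torus knot $T_{2,-1}$, which is trivial.

Let $\wt Q \subset W$ be the preimage of $Q$. Its boundary is the double cover of $\partial Q$ branched along this trivial knot. Hence $\partial \wt Q$ is a $3$-sphere in which $\wt J$ is unknotted. Take a disk bounded by $\wt J$ in $\partial \wt Q$ and push its interior into $\wt Q$. This is a properly embedded disk in $W$, and it induces the Seifert framing of $\wt J$ in $\partial \wt Q$.

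The Seifert framings of $J$ in $\partial Q$ and in $\partial X$ coincide, since the cabling torus has framing $-2$ with respect to each. Seifert surfaces lift to branched double covers, so the Seifert framings of $\wt J$ in $\partial \wt Q$ and in $Y$ coincide as well. The disk therefore has square $0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:5}

We first assemble the two fillings.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
After mirroring, suppose that $\#_n \wt J$ bounds a disk in a spin rational homology ball $B$ with $\partial B = \#_n Y$. Form the closed manifold
\[
Z = \bigl(A \,\natural\, \underbrace{C \,\natural \cdots \natural\, C}_{n-1}\bigr) \cup_{\#_n Y} -B.
\]
Both pieces are spin and they meet along an integer homology sphere, so $Z$ is spin. By Lemma~\ref{lem:A} and the Mayer--Vietoris sequence, $Z$ has $b_1 = 0$, $b^+ = 3$, and $b^- = 19$.

Blow up each copy of $C$ three times. The boundary sum of the disk from Lemma~\ref{lem:A} with $n-1$ copies of the disk from Lemma~\ref{lem:W} is a disk of square $2$ bounded by $\#_n \wt J$. The disk in $B$ has square $0$, since $H_2(B;\mathbb{Q}) = 0$. Together they form an embedded sphere of square $2$ in $Z \# 3(n-1)\CPb$. This contradicts Theorem~\ref{thm:sw}.
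\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\#_n K_{2,1}$ bounds a disk in a $\ZZ/2\ZZ$-homology ball. The double cover branched along this disk is also a $\ZZ/2\ZZ$-homology ball, by the standard argument of \cite[Lemma 4.2]{cg}. In particular, it is a spin rational homology ball. Its branch locus is a disk bounded by the lift of $\#_n K_{2,1}$, contradicting Theorem~\ref{thm:lift}.
\end{proof}

\begin{rem}
Section~\ref{sec:4} plays no role when $n = 1$. Thus $L_{2,-1}$ is not smoothly slice for any knot $L$ such that $S^3_{-1}(L)$ bounds a manifold as in Lemma~\ref{lem:V}. If in addition $L \# L^r$ is slice and $L$ bounds a disk of square zero in $B^4 \# \CPb$, the proof shows that $L_{2,-1}$ has infinite order. These hypotheses differ from those of the extension to Floer-thin knots in \cite[Theorem 1.2]{dkmps}, which we do not reprove.
\end{rem}

\end{document}
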